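\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}

\title{A short proof of the H\"older regularity of point-vortex trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Donati and Godard-Cadillac proved that, when no subfamily of the intensities has zero sum, the trajectories of the planar $\alpha$-point-vortex system are $1/(\alpha+1)$-H\"older continuous up to a collapse. This article gives a self-contained proof of about one page, with an explicit constant. The pigeonhole principle selects one length scale at which a single partition into clusters is valid on the whole time interval. There is no induction on the number of vortices, and the clusters are never refined.

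The same argument gives their two other theorems in stronger forms. If only the total intensity is allowed to vanish, the relative trajectories are H\"older continuous. For Euler vortices in a bounded domain, the distance to the boundary is $1/2$-H\"older with a constant independent of the initial positions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Point-vortices, which go back to Helmholtz~\cite{Helmholtz}, describe a planar ideal fluid whose vorticity is carried by finitely many points. Each point moves in the velocity field created by the others. This field is proportional to the inverse of the distance for the Euler equation, and to another negative power $-\alpha$ of the distance for the surface quasi-geostrophic equations~\cite{GR}. A general account is given in~\cite[Chap.~4]{MP}.

Vortices can collide in finite time~\cite{Aref, Grobli, Novikov}, and their velocities then blow up. Their positions can still be controlled if no group of vortices has total intensity zero. Under this hypothesis, Marchioro and Pulvirenti~\cite[Chap.~4, Theorem~2.1]{MP} bounded the displacement of Euler vortices independently of the initial positions, by induction on the number of vortices. Godard-Cadillac~\cite{GC1} extended the bound to general kernels and showed that Euler trajectories have a limit at the time of a collapse.

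H\"older continuity with exponent $1/(\alpha+1)$ was obtained for three vortices in~\cite{GC2}. Donati and Godard-Cadillac~\cite{DG} proved it for any number of vortices and showed that the exponent is optimal. Their proof uses a ball-merging lemma to build a sequence of nested partitions, each with its own scale and stopping time. It then identifies the clusters that collide, invokes a uniform bound from~\cite{GC1}, and applies the resulting estimate to an enlarged system with fictitious vortices. For charged particles, related results have been obtained by other methods: the same exponent on the line~\cite{dJvM}, and continuity at collisions in the plane~\cite{vMT}.

The present article proves the main theorem of~\cite{DG} with one scale and one partition. Given a time interval, let $n(\rho)$ be the largest number of vortices that are pairwise more than $\rho$ apart \emph{at some time of the interval}. For a large constant $K$, the pigeonhole principle gives a scale at which $n(\rho)=n(K\rho)$. Take $n(\rho)$ vortices that are more than $K\rho$ apart at some time, and call them leaders. As long as the leaders stay apart, every other vortex must stay within $\rho$ of one of them, by the maximality of $n(\rho)$. The clusters around the leaders therefore cannot split, and the near conservation of their vorticity vectors keeps the leaders in place.

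The near conservation just mentioned (Lemma~\ref{lem:cluster}) is the basic tool of~\cite{MP, GC1, DG}. Looking for a good scale in a geometric sequence is also standard. It is done at a fixed time in~\cite[Lemma~2.3]{DG}, following work of Bethuel, Orlandi and Smets. It is classical, too, that a maximal separated set yields a covering. The step that is new, to our knowledge, is to maximize over time as well as over sets of vortices. This replaces both the nested partitions of~\cite{DG} and the induction of~\cite{MP, GC1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting of the problem and main results}

\subsection{H\"older estimates in the plane}

\subsubsection{The $\alpha$-point-vortex system}

Fix $\alpha\geq0$ and nonzero real intensities $a_1,\dots,a_N$. The system under study is
\begin{equation}\label{eq:plane}
\dot x_i=\sum_{j\neq i}a_j\,\frac{(x_i-x_j)^\perp}{|x_i-x_j|^{\alpha+1}},\qquad i=1,\dots,N,
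\end{equation}
where $\perp$ is the rotation by $\pi/2$. Up to a change of the time unit, $\alpha=1$ is the Euler case and $1<\alpha<3$ is the quasi-geostrophic case. A \emph{solution on $[0,T)$}, with $0<T<\infty$, is a family of $C^1$ curves $x_i:[0,T)\to\RR^2$ that are pairwise distinct at each time and satisfy~\eqref{eq:plane}. We set
\begin{equation}
a:=\sum_{i=1}^N|a_i|,\qquad a_P:=\sum_{i\in P}a_i,\qquad A:=\min_{\emptyset\neq P\subseteq\{1,\dots,N\}}|a_P|.
\end{equation}
Note that $A\leq a$. The \emph{non-neutral clusters hypothesis} is the condition $A>0$.

\subsubsection{Main result}

\begin{theorem}[H\"older estimate in the plane]\label{thm:plane}
Assume that $A>0$. Every solution of~\eqref{eq:plane} on $[0,T)$ satisfies, for all $i$ and all $0\leq t_1<t_2<T$,
\begin{equation}\label{eq:holder}
|x_i(t_2)-x_i(t_1)|\;\leq\;\Big(\frac{10a}{A}\Big)^{N}\big(a\,(t_2-t_1)\big)^{\frac1{\alpha+1}}.
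\end{equation}
Consequently, each $x_i(t)$ has a limit as $t\to T^-$.
\end{theorem}

This is~\cite[Theorem~1.1]{DG}, with an explicit constant and without the restriction $t_2-t_1\leq1$. The next statement allows the total intensity to vanish. For $N\geq2$, let $A_0$ be the minimum of $|a_P|$ over the nonempty \emph{proper} subsets $P$ of $\{1,\dots,N\}$.

\begin{theorem}[H\"older estimate for the relative trajectories]\label{thm:relative}
Assume that $A_0>0$. For every solution of~\eqref{eq:plane} on $[0,T)$, the differences $y_{ij}:=x_i-x_j$ satisfy, for all $0\leq t_1<t_2<T$,
\begin{equation}\label{eq:relative}
|y_{ij}(t_2)-y_{ij}(t_1)|\;\leq\;2\Big(\frac{10a}{A_0}\Big)^{N}\big(a\,(t_2-t_1)\big)^{\frac1{\alpha+1}}.
\end{equation}
\end{theorem}

If $\liminf_{t\to T^-}|y_{ij}(t)|=0$, letting $t_2\to T$ along a suitable sequence gives $|y_{ij}(t)|\leq C(T-t)^{1/(\alpha+1)}$, which is~\cite[Theorem~1.2]{DG}. The H\"older continuity of $y_{ij}$ was left open in that paper.

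\subsection{H\"older estimates in smooth bounded domains}

\subsubsection{The Euler point-vortex system in a domain}

Let $\Omega\subset\RR^2$ be a smooth bounded connected domain with $L\geq0$ holes, and write $d(x):=\dist(x,\partial\Omega)$. Let $\mathcal G_\Omega$ be the Dirichlet Green function of $-\Delta$, and let $\gamma_\Omega(x,y):=-\mathcal G_\Omega(x,y)-\frac1{2\pi}\ln|x-y|$. In the form used in~\cite{DG}, the equations for the vortices $x_i\in\Omega$ are
\begin{equation}\label{eq:domain}
\dot x_i=\frac1{2\pi}\sum_{j\neq i}a_j\,\frac{(x_i-x_j)^\perp}{|x_i-x_j|^2}+g_i,
\end{equation}
where
\begin{equation}\label{eq:g}
g_i:=\sum_{j=1}^Na_j\nabla_x^\perp\gamma_\Omega(x_i,x_j)+\sum_{\ell=1}^L\Big(\xi_\ell+\sum_{j=1}^Na_j\,w_\ell(x_j)\Big)\beta_\ell(x_i).
\end{equation}
The constant $\xi_\ell$ is the circulation around the $\ell$-th hole. The function $w_\ell$ is harmonic, equal to $1$ on the boundary of that hole and to $0$ on the rest of $\partial\Omega$. The $\beta_\ell$ are the harmonic vector fields of $\Omega$. They depend only on $\Omega$, and we use only that they are bounded.

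\subsubsection{Result in a domain}

\begin{theorem}[H\"older estimates in a bounded domain]\label{thm:domain}
Assume that $A>0$. There is a constant $C$, depending only on $\Omega$, $N$, the intensities and the circulations, such that every solution of~\eqref{eq:domain} on $[0,T)$ has the following properties, for all $i$ and all $0\leq t_1<t_2<T$.

$(i)$ If $d_i:=\inf_{0\leq t<T}d(x_i(t))$ is positive, then
\begin{equation}
|x_i(t_2)-x_i(t_1)|\;\leq\;C\,\frac{\diam\Omega}{d_i}\,\sqrt{t_2-t_1}.
\end{equation}

$(ii)$ In all cases,
\begin{equation}
\big|d(x_i(t_2))-d(x_i(t_1))\big|\;\leq\;C\sqrt{t_2-t_1}.
\end{equation}
Consequently, as $t\to T^-$, either $x_i(t)$ converges to a point of $\Omega$ or $d(x_i(t))\to0$.
\end{theorem}

Since $d_i=0$ exactly when $\liminf_{t\to T^-}d(x_i(t))=0$, this contains~\cite[Theorem~1.3]{DG}. The constant obtained there for $(ii)$ depends on the solution.

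\subsection{Relation with the uniform bound on the trajectories}

If $(x_i)$ solves~\eqref{eq:plane} on $[t_1,t_2]$ and $\tau=t_2-t_1$, then the curves $t\mapsto\tau^{-1/(\alpha+1)}x_i(t_1+\tau t)$ solve~\eqref{eq:plane} on $[0,1]$. Up to the value of the constant, Theorem~\ref{thm:plane} is therefore equivalent to a bound on the displacement in unit time that is independent of the initial positions. This is the bound of~\cite{MP} and~\cite[Proposition~2.1]{GC1}. Theorem~\ref{thm:relative} is related in the same way to the bound on relative displacements that~\cite{DG} quotes from~\cite[Proposition~4.1]{GC1}.

Scaling thus already shortens the argument of~\cite{DG}, but it leaves the whole difficulty in the uniform bound. The known proof of that bound is a recursion on the number of vortices, which has to be run for groups of vortices perturbed by the remaining ones. The proof below does not use the uniform bound, and so it also gives a proof of that bound without recursion.

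%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the estimates in the plane: Theorems~\ref{thm:plane} and~\ref{thm:relative}}

\subsection{Motion of an isolated cluster}

The equations of motion enter only through the following estimate.

\begin{lemma}\label{lem:cluster}
Consider a solution of~\eqref{eq:plane}, and let $i\in P\subseteq\{1,\dots,N\}$ and $\rho>0$. Assume that, throughout a time interval $J$,
\begin{equation}\label{eq:isolated}
|x_j-x_i|\leq\rho\quad\text{for }j\in P,\qquad\qquad|x_k-x_i|\geq2\rho\quad\text{for }k\notin P.
\end{equation}
Then, for all $s,t\in J$,
\begin{equation}
|a_P|\,|x_i(t)-x_i(s)|\;\leq\;2a\rho+a^2\rho^{-\alpha}|t-s|.
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=\sum_{j\in P}a_jx_j$. The interactions inside $P$ cancel in pairs, so
\[
\dot M=\sum_{j\in P}\sum_{k\notin P}a_ja_k\,\frac{(x_j-x_k)^\perp}{|x_j-x_k|^{\alpha+1}}.
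\]
On $J$, every distance in this sum is at least $\rho$. Hence $|M(t)-M(s)|\leq a^2\rho^{-\alpha}|t-s|$. Moreover, $|M-a_Px_i|=\big|\sum_{j\in P}a_j(x_j-x_i)\big|\leq a\rho$ at both times $s$ and $t$. The triangle inequality gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}\label{sec:main}

Fix $t_1<t_2$ in $[0,T)$, and set
\[
K:=\frac{10a}{A}\geq10,\qquad\qquad r:=\big(a\,(t_2-t_1)\big)^{\frac1{\alpha+1}}.
\]

\emph{Step 1: choice of the scale.}
For $\rho>0$, let $n(\rho)$ be the largest number of vortices that, at some common time in $[t_1,t_2]$, are pairwise more than $\rho$ apart. The function $n$ is nonincreasing, with values in $\{1,\dots,N\}$. Two consecutive terms among the $N+1$ numbers $n(r),n(Kr),\dots,n(K^Nr)$ are therefore equal. We fix $\rho$ with
\[
r\leq\rho\leq K^{N-1}r\qquad\text{and}\qquad n(\rho)=n(K\rho).
\]
Choose a time $s\in[t_1,t_2]$ and a set $S$ of $n(\rho)$ vortices, the \emph{leaders}, that are pairwise more than $K\rho$ apart at time $s$. Let $J$ be the largest subinterval of $[t_1,t_2]$ containing $s$ on which
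\begin{equation}\label{eq:J}
D(t):=\max_{i\in S}|x_i(t)-x_i(s)|\;\leq\;\tfrac13K\rho.
\end{equation}

\emph{Step 2: every vortex follows one leader.}
At each time of $J$, the leaders are pairwise more than $\frac13K\rho>3\rho$ apart. Every vortex then lies in the closed disc of radius $\rho$ around some leader. Otherwise, adding it to $S$ would give $n(\rho)+1$ vortices pairwise more than $\rho$ apart, contrary to the definition of $n(\rho)$.

These discs are separated by gaps larger than $\rho$, so by continuity no vortex changes disc during $J$. Hence, for each $i\in S$, the set $P_i$ of vortices in the disc around $x_i$ does not depend on $t\in J$, and it satisfies~\eqref{eq:isolated} on $J$.\medskip

\emph{Step 3: the leaders stay in place.}
We have $|a_{P_i}|\geq A$ and $a(t_2-t_1)=r^{\alpha+1}\leq\rho^{\alpha+1}$. Lemma~\ref{lem:cluster} therefore gives
\begin{equation}\label{eq:better}
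D(t)\;\leq\;\frac{3a\rho}{A}\;=\;\tfrac3{10}K\rho\qquad\text{for all }t\in J.
\end{equation}
This is strictly better than~\eqref{eq:J}. Since $D$ is continuous and $J$ is maximal, it follows that $J=[t_1,t_2]$. Each vortex $x_j$ thus stays within $\rho$ of one fixed leader on all of $[t_1,t_2]$, and
\begin{equation}\label{eq:end}
|x_j(t_2)-x_j(t_1)|\;\leq\;2\rho+D(t_1)+D(t_2)\;\leq\;K\rho\;\leq\;K^Nr.
\end{equation}
This is~\eqref{eq:holder}. The limit at $T$ exists by the Cauchy criterion.\qed

\subsection{Proof of Theorem~\ref{thm:relative}}

Carry out Step~1 with $K:=10a/A_0\geq10$. If $n(\rho)=1$, then $|y_{ij}|\leq\rho$ throughout $[t_1,t_2]$, so $y_{ij}$ changes by at most $2\rho$. If $n(\rho)\geq2$, there are at least two leaders, so all the clusters of Step~2 are proper subsets of $\{1,\dots,N\}$. Step~3 then holds with $A_0$ in place of $A$, and each vortex moves by at most $K\rho$. In both cases $|y_{ij}(t_2)-y_{ij}(t_1)|\leq2K\rho\leq2K^Nr$.\qed

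%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the estimates in bounded domains: Theorem~\ref{thm:domain}}

We repeat the argument of Section~\ref{sec:main}, with the boundary as one more leader, which does not move.

\subsection{Size of the boundary terms}

For fixed $x\in\Omega$, the function $\gamma_\Omega(x,\cdot)$ is harmonic with boundary values $-\frac1{2\pi}\ln|x-\cdot|$. Hence
\[
\gamma_\Omega(x,y)=-\frac1{2\pi}\int_{\partial\Omega}\ln|x-z|\,\mathrm d\omega_y(z),
\]
where the harmonic measure $\omega_y$ is a probability measure on $\partial\Omega$. Differentiating in $x$ gives $|\nabla_x\gamma_\Omega(x,y)|\leq1/(2\pi d(x))$. Since $0\leq w_\ell\leq1$ and $d\leq\diam\Omega$, we deduce from~\eqref{eq:g} that
\begin{equation}\label{eq:b}
|g_i|\leq\frac{b}{d(x_i)},\qquad\text{where}\quad b:=\frac a{2\pi}+\diam\Omega\,\sum_{\ell=1}^L\big(|\xi_\ell|+a\big)\|\beta_\ell\|_{L^\infty}.
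\end{equation}

\subsection{An alternative for each vortex}

\begin{proposition}\label{prop:alternative}
Assume that $A>0$, and consider a solution of~\eqref{eq:domain} on $[0,T)$. For $t_1<t_2$ in $[0,T)$, set
\[
K:=\frac{10a}{A},\qquad r:=\sqrt{(a+b)(t_2-t_1)},\qquad R:=K^{N+1}r.
\]
Then, for each $j$, either $|x_j(t_2)-x_j(t_1)|\leq R$, or $d(x_j(t))\leq R$ for all $t\in[t_1,t_2]$.
\end{proposition}

\begin{proof}
Let $n(\rho)$ now be the largest number of vortices that, at some common time in $[t_1,t_2]$, are more than $\rho$ away from one another and from $\partial\Omega$. This function is nonincreasing with values in $\{0,\dots,N\}$, so $n(\rho)=n(K\rho)$ for some $\rho\in[r,K^Nr]$. If $n(\rho)=0$, every vortex satisfies the second alternative. Otherwise, choose a time $s\in[t_1,t_2]$ and a set $S$ of $n(\rho)$ leaders that are more than $K\rho$ away from one another and from $\partial\Omega$ at time $s$. Define $D$ and $J$ as in~\eqref{eq:J}.

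On $J$, the leaders are more than $3\rho$ away from one another and from $\partial\Omega$. By the definition of $n(\rho)$, every vortex lies either in the closed disc of radius $\rho$ around a leader or in the layer $\{d\leq\rho\}$. These regions are separated by gaps larger than $\rho$, so no vortex changes region during $J$.

For $i\in S$, let $P_i$ be the set of vortices in the disc around $x_i$, and let $M:=\sum_{j\in P_i}a_jx_j$. On $J$, the vortices of $P_i$ are more than $\rho$ away from the other vortices and from $\partial\Omega$. The cancellation in Lemma~\ref{lem:cluster}, together with~\eqref{eq:b}, gives
\[
|\dot M|\leq\frac{a^2}{2\pi\rho}+\frac{ab}{\rho}\leq\frac{a(a+b)}{\rho},\qquad\qquad|M-a_{P_i}x_i|\leq a\rho.
\]
Therefore $A\,D(t)\leq2a\rho+ar^2/\rho\leq3a\rho$ on $J$. This is~\eqref{eq:better}, so again $J=[t_1,t_2]$. A vortex in one of the discs moves by at most $2\rho+D(t_1)+D(t_2)\leq K\rho\leq R$. A vortex in the layer satisfies $d\leq\rho\leq R$ throughout $[t_1,t_2]$.
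\end{proof}

\subsection{Conclusion of the proof}

Take $C:=K^{N+1}\sqrt{a+b}$, so that $R=C\sqrt{t_2-t_1}$. The function $d$ is nonnegative and $1$-Lipschitz. Each alternative of Proposition~\ref{prop:alternative} therefore gives $|d(x_i(t_2))-d(x_i(t_1))|\leq R$, which proves $(ii)$.

For $(i)$, suppose first that $R<d_i$. The second alternative is then excluded, so $|x_i(t_2)-x_i(t_1)|\leq R\leq R\,\diam\Omega/d_i$. If instead $R\geq d_i$, then $|x_i(t_2)-x_i(t_1)|\leq\diam\Omega\leq R\,\diam\Omega/d_i$.

Finally, if $d_i>0$, then $x_i(t)$ converges by $(i)$, and its limit is at distance at least $d_i$ from $\partial\Omega$. If $d_i=0$, then $d(x_i(t))$ has lower limit $0$ at $T$ and converges by $(ii)$, so it tends to $0$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
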